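\documentclass[11pt, letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{introthm}{Theorem}

\DeclareMathOperator{\Branch}{Branch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}

\title[Projectivity of the moduli of branchvarieties via Chow forms]{Projectivity of the moduli of equidimensional branchvarieties via factorization of Chow forms}
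\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Halpern-Leistner, Fernandez Herrero, Jones and Ramkumar that equidimensional branchvarieties have a projective coarse moduli space. The proof factors the Chow form on a finite cover, works in every characteristic, and produces an explicit ample line bundle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The two classical parameter spaces for subvarieties of a projective scheme $X$, the Chow variety and the Hilbert scheme, are projective by construction. In both of them a reduced variety may acquire multiplicities in the limit. Alexeev and Knutson \cite{AK} found a compactification in which limits stay reduced, at the price of mapping finitely to $X$ instead of embedding in it. They called such objects branchvarieties, and constructed their moduli space as a proper algebraic space. They also observed that the obvious determinant line bundles on it are not ample \cite[\S5]{AK}, and its projectivity remained open.

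Halpern-Leistner, Fernandez Herrero, Jones and Ramkumar settled the question for equidimensional branchvarieties in characteristic $0$ \cite[Thm.~1]{HFJR}. The purpose of this paper is to give a simpler proof of their theorem. The hypothesis on the characteristic turns out to be unnecessary.

\begin{introthm}\label{T:main}
Let $X$ be a projective scheme over a field $k$, let $\cO_X(1)$ be an ample line bundle, and let $P$ be a polynomial of degree $n$. The coarse moduli space of the stack $\Branch^P(X)$ of equidimensional branchvarieties of $X$ with Hilbert polynomial $P$ is a projective $k$-scheme.
\end{introthm}

\subsection*{An explicit ample line bundle}

For $r\gg0$, let $E_r$ be the vector bundle on $\Branch^P(X)$ whose fiber at $f:Y\to X$ is $H^0(Y,f^*\cO_X(r))$, and put $\lambda_r=\det E_r$. The Chow form of $Y\subset\bP(E_r)$ takes values in a line bundle $\Lambda_r$ on $\Branch^P(X)$. Theorem~\ref{T:main} follows from a more precise statement.

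\begin{introthm}[= Theorem~\ref{T:ample}]\label{T:intro_ample}
For all $r\gg0$ and all rational numbers $a>P(r)$, the $\bQ$-line bundle $a\Lambda_r-\lambda_r$ is ample on $\Branch^P(X)$.
\end{introthm}

The proof has two steps. If we fix $n$ of the $n+1$ arguments of the Chow form, it becomes a product of linear forms in the remaining one, namely the evaluations at the points of a linear section of $Y$. On a finite cover of the stack, these factors give global sections of $\Lambda_r\otimes E_r^\vee$. They generate this bundle, because a section that vanishes at every point of a reduced scheme is zero. This is the first step (Proposition~\ref{P:generation}).

The line bundle $\Lambda_r$ is globally generated too, so the cover maps to the product of a projective space and a Grassmannian. Along a fiber of this map $\Lambda_r$ and $E_r$ are trivial. Hence the Chow form is constant there, and so is the branchvariety (Lemma~\ref{L:constant}). The map is therefore finite, which is the second step.

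\subsection*{Relation to earlier work}

The proof in \cite{HFJR} works locally over the Chow variety and projects to $\bP^n$, where there is a discriminant morphism. Along the fibers of that morphism, purity of the branch locus and the K\"unneth formula for fundamental groups show that the normalization of the family is isotrivial. Ampleness is then deduced from resolution of singularities, positivity on Quot schemes, the Nakai--Moishezon criterion and a boundedness argument for normalizations. We need none of these steps. What we quote is used in \cite{HFJR} as well: the properness theorem of Alexeev and Knutson, standard facts on finite covers of stacks, and the existence of the Chow form of a flat family. These are stated in Section~\ref{S:stack}.

The idea that $\lambda_r$ should be \emph{negative} relative to the Chow morphism comes from \cite{HFJR}. For branched covers of curves, Deopurkar \cite{Deo} had earlier shown that the Hodge line bundle is antiample relative to the branch morphism. The plan of proving positivity of a vector bundle on a finite cover, and then using a classifying map, follows Koll\'ar \cite{Kol}. Since our bundle is globally generated, his ampleness lemma is not required. The factorization of the Chow form is classical \cite{CvdW}, and passing from sections of symmetric powers to positivity of the determinant is in the spirit of Fujiwara's work on semiample vector bundles \cite{Fuj}. The new ingredient is Proposition~\ref{P:generation}. We do not reprove the further results of \cite{HFJR} on other line bundles and on moduli of linear series.

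\subsection{Notation and conventions}

Schemes and stacks are defined over a field $k$ of arbitrary characteristic. For a vector bundle $E$ we write $E_t$ for the fiber at a point $t$, and $\bP(E)=\Proj\Sym E$. Thus the elements of $E_t$ are the linear forms on $\bP(E_t)$. A bundle and its pullbacks are denoted by the same symbol, and $\bQ$-line bundles are written additively.

\begin{defn}
A $\bQ$-line bundle on a proper stack with finite inertia is \textbf{ample} if some positive multiple of it is the pullback of an ample line bundle on the coarse moduli space. The coarse space is then a projective scheme.
\end{defn}

\section{Branchvarieties and their Chow forms}\label{S:stack}

\subsection{The moduli stack}

Fix $X$, $\cO_X(1)$ and $P$ as in Theorem~\ref{T:main}.

\begin{defn}
The stack $\Branch^P(X)$ assigns to a scheme $T$ the groupoid of \textbf{families of equidimensional branchvarieties} over $T$. Such a family is a finite morphism $f:Y\to X\times T$ for which the projection $\pi:Y\to T$ is flat and finitely presented, and each geometric fiber $Y_t$ is reduced of pure dimension $n$, with Hilbert polynomial $P$ with respect to $f_t^*\cO_X(1)$.
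\end{defn}

\begin{thm}[{\cite[Thm.~0.4 and \S2]{AK}}]\label{T:proper}
$\Branch^P(X)$ is a proper algebraic stack with finite inertia. It has a coarse moduli space, which is a proper algebraic space.\footnote{In the notation of \cite{AK}, we take a degree sequence whose only nonzero entry is the one in dimension $n$. That paper assumes $\cO_X(1)$ very ample. Replacing $\cO_X(1)$ by a power rescales the variable of $P$ and leaves the stack unchanged.}
\end{thm}

The next lemma is standard.

\begin{lem}\label{L:cover}
Let $\cX$ be a proper algebraic stack over $k$ with finite inertia.
\begin{enumerate}
\item There is a finite surjective morphism $T\to\cX$ from a scheme.
\item A $\bQ$-line bundle on $\cX$ is ample if its pullback to such a $T$ is ample.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is \cite[Thm.~2.7]{EHKV}. For (2), let $\kappa:\cX\to M$ be the coarse space. Every line bundle $H$ on $\cX$ has a positive power that descends to $M$.\footnote{We recall the usual norm argument. By the Keel--Mori construction \cite{KeM}, \cite[\S6]{Ryd}, we have $\kappa_*\cO_\cX=\cO_M$, and $M$ has an \'etale cover by finitely many affine schemes $M_i$ such that $\cX_i=\cX\times_MM_i$ has a finite locally free cover by a scheme $Z_i$, say of degree $\nu_i$. As $Z_i\to M_i$ is finite, we can refine the cover so that $H|_{Z_i}$ is trivial. Its norm $H^{\otimes\nu_i}|_{\cX_i}$ is then trivial. Hence, for $\nu=\prod\nu_i$, the sheaf $\kappa_*(H^{\otimes\nu})$ is invertible and pulls back to $H^{\otimes\nu}$.} The morphism $T\to M$ is proper, quasi-finite and surjective. It remains to use that a line bundle on a proper algebraic space is ample if its pullback under a finite surjective morphism is ample \cite[Tag 0GFB]{Stacks}.
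\end{proof}

\subsection{The Chow form}

We use the Chow form in families as constructed by Mumford.

\begin{thm}[{\cite[\S5.4]{MFK}, \cite[p.~53 and Thm.~4]{KnM}}]\label{T:chow}
Let $E$ be a vector bundle on a Noetherian scheme $T$. Let $Y\subset\bP(E)$ be a $T$-flat closed subscheme whose fibers have pure dimension $n$ and degree $d$. There are a line bundle $\Lambda$ on $T$ and a section
\[
R\in H^0\bigl(T,\ \Lambda\otimes\Sym^d(E^\vee)^{\otimes(n+1)}\bigr),
\]
both functorial and compatible with base change, such that for every geometric point $t$ of $T$ and all $s_0,\dots,s_n\in E_t$,
\begin{equation}\label{E:vanishing}
R_t(s_0,\dots,s_n)=0\iff s_0,\dots,s_n\text{ have a common zero on }Y_t.
\end{equation}
\end{thm}

Here $R$ is viewed as a $\Lambda$-valued polynomial function of $n+1$ vectors of $E$, homogeneous of degree $d$ in each. The references describe it by its zero scheme, the Chow divisor, which is a relative effective Cartier divisor on the $(n+1)$-fold fiber power of $\bP(E^\vee)$. The line bundle of this divisor is $\cO(d,\dots,d)\otimes\Lambda$, and $R$ is its canonical section.

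We need two classical consequences of \eqref{E:vanishing}.

\begin{lem}\label{L:chow}
In the situation of Theorem~\ref{T:chow}, let $t$ be a geometric point of $T$.
\begin{enumerate}
\item Suppose that $\ell_0,\dots,\ell_n\in E_t$ have no common zero on $Y_t$. Then the set $Z\subset Y_t$ of common zeros of $\ell_1,\dots,\ell_n$ is finite. There is a list $y_1,\dots,y_d$ of its points, in which each occurs at least once, such that
\[
R_t(s,\ell_1,\dots,\ell_n)=R_t(\ell_0,\dots,\ell_n)\prod_{j=1}^d\frac{s}{\ell_0}(y_j)\qquad\text{for all }s\in E_t.
\]
\item A closed point $p\in\bP(E_t)$ lies on $Y_t$ if and only if $R_t(s_0,\dots,s_n)=0$ for all $s_0,\dots,s_n\in E_t$ that vanish at $p$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The set $Z$ is projective and lies in the affine space $\{\ell_0\neq0\}$, so it is finite. By \eqref{E:vanishing}, the zero set of the degree $d$ form $s\mapsto R_t(s,\ell_1,\dots,\ell_n)$ is the union of the distinct hyperplanes $\{s: s(y)=0\}$ for $y\in Z$. By the Nullstellensatz, its irreducible factors are exactly the linear forms $s\mapsto(s/\ell_0)(y)$. Setting $s=\ell_0$ determines the constant.

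(2) If $p\in Y_t$, apply \eqref{E:vanishing}. If $p\notin Y_t$, the linear forms vanishing at $p$ have no base point on $Y_t$. Then $n+1$ general ones have no common zero on $Y_t$, and \eqref{E:vanishing} applies again.
\end{proof}

\begin{notn}\label{N:bundles}
From now on we fix an integer $r>0$ such that $\cO_X(r)$ is very ample, and such that $f^*\cO_X(r)$ is very ample with no higher cohomology for every geometric point $f$ of $\Branch^P(X)$. Every $r\gg0$ has these properties, by Serre's theorems applied to the family over a finite type atlas.

For a family $f:Y\to X\times T$, the sheaf $E:=\pi_*f^*\cO_X(r)$ is then a vector bundle of rank $m:=P(r)$ whose formation commutes with base change, and $Y$ embeds in $\bP(E)$. The degree $d$ of the fibers depends only on $P$ and $r$. Theorem~\ref{T:chow} provides $\Lambda$ and $R$, and we set
\[
F:=\Lambda\otimes E^\vee,\qquad U:=H^0(X,\cO_X(r)).
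\]
By functoriality, $E$, $\Lambda$ and $F$ are bundles on $\Branch^P(X)$. The first two are the bundles $E_r$ and $\Lambda_r$ of the introduction. Pullback by $f$ gives a map $U\otimes\cO_T\to E$, through which we regard elements of $U$ as global sections of $E$.
\end{notn}

\section{Ample line bundles on \texorpdfstring{$\Branch$}{Branch}}

\subsection{Global generation of \texorpdfstring{$\Lambda\otimes E^\vee$}{the twisted dual bundle} on a finite cover}

We begin by adjoining the roots of a monic polynomial.

\begin{lem}\label{L:roots}
Let $T$ be a scheme of finite type over an algebraically closed field $k$, and let $G$ be a vector bundle on $T$. Let
\[
Q=z^d+q_1z^{d-1}+\dots+q_d,\qquad q_i\in H^0(T,\Sym^iG).
\]
Assume that for each $t\in T(k)$, the polynomial $Q_t\in(\Sym G_t)[z]$ is a product of factors $z+v$ with $v\in G_t$. Then there are a finite surjective morphism $T'\to T$ and sections $e_1,\dots,e_d\in H^0(T',G)$ such that $Q=\prod_j(z+e_j)$ on $T'$.
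\end{lem}

\begin{proof}
Let $e_1,\dots,e_d$ be the tautological sections of $G$ on the total space of $G^{\oplus d}$, and let $T'$ be the closed subscheme on which $Q=\prod_j(z+e_j)$. Over an affine open subset of $T$ on which $G$ is free, $\cO_{T'}$ is generated as an $\cO_T$-algebra by the functions $\xi(e_j)$, where $\xi$ runs through a basis of $G^\vee$. Extend $\xi$ to an algebra homomorphism $\Sym G\to\cO_T$. Then $-\xi(e_j)$ is a root of the monic polynomial $\xi(Q)\in\cO_T[z]$. Hence $T'\to T$ is finite. Its image is closed and contains every closed point by assumption, so it is surjective.
\end{proof}

\begin{prop}\label{P:generation}
Let $k$ be algebraically closed, and let $T\to\Branch^P(X)$ be a morphism from a scheme of finite type. Then $\Lambda$ is globally generated on $T$, and there is a finite surjective morphism $T'\to T$ such that $F$ is globally generated on $T'$.
\end{prop}

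\begin{proof}
For $\ell=(\ell_0,\dots,\ell_n)\in U^{n+1}$, expand
\[
R(z\ell_0+s,\ell_1,\dots,\ell_n)=\rho\,z^d+c_1(s)z^{d-1}+\dots+c_d(s),
\]
where $z$ is a scalar variable and $s$ is a variable vector of $E$. Here $\rho=R(\ell_0,\dots,\ell_n)$ is a global section of $\Lambda$, and $c_i$ is a global section of $\Lambda\otimes\Sym^i(E^\vee)$. Thus $q_{\ell,i}:=\rho^{i-1}c_i$ is a global section of $\Lambda^{\otimes i}\otimes\Sym^i(E^\vee)=\Sym^iF$. Put
\[
Q_\ell:=z^d+q_{\ell,1}z^{d-1}+\dots+q_{\ell,d}.
\]
This polynomial satisfies the hypothesis of Lemma~\ref{L:roots}. Indeed, let $t\in T(k)$. If $\rho(t)=0$, then $Q_{\ell,t}=z^{d-1}(z+c_{1,t})$. If $\rho(t)\neq0$, then Lemma~\ref{L:chow}(1), applied to $z\ell_0+s$, shows that $c_{i,t}(s)$ is $\rho(t)$ times the $i$-th elementary symmetric function of the numbers $(s/\ell_0)(y_j)$. Therefore
\begin{equation}\label{E:factorization}
Q_{\ell,t}=\prod_{j=1}^d(z+v_j),\qquad\text{where }v_j(s)=\rho(t)\,\frac{s}{\ell_0}(y_j),
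\end{equation}
and each $v_j$ lies in $\Hom(E_t,\Lambda_t)=F_t$.

\medskip
\noindent\textbf{Claim:} For every $t\in T(k)$ and every nonzero $s\in E_t$, there is an $\ell\in U^{n+1}$ such that $\rho(t)\neq0$ and $q_{\ell,i}(s)\neq0$ for some $i$.
\medskip

Since $Y_t$ is reduced, the section $s\in H^0(Y_t,f_t^*\cO_X(r))$ is nonzero at some closed point $y$. The elements of $U$ that vanish at $f_t(y)$ have base locus $f_t^{-1}(f_t(y))$ on $Y_t$, and this set is finite. Hence $n$ general such elements $\ell_1,\dots,\ell_n$ cut out a finite set $Z\subset Y_t$ containing $y$. Choose $\ell_0\in U$ with no zero on $Z$. Then $\rho(t)\neq0$ by \eqref{E:vanishing}, and $y$ is one of the points $y_j$ in \eqref{E:factorization}. For this $j$ we have $v_j(s)\neq0$. So $\prod_j(z+v_j(s))\neq z^d$, which proves the claim.

As $E_t\neq0$ for all $t$, the claim shows that the sections $\rho$ generate $\Lambda$. It also shows that the open sets $\{q_{\ell,i}\neq0\}$ cover the complement of the zero section in the total space of $E$. This complement is quasi-compact, so it suffices to let $\ell$ range over a finite set $I\subset U^{n+1}$.

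Apply Lemma~\ref{L:roots} to $Q_\ell$ for each $\ell\in I$, and let $T'$ be the fiber product over $T$ of the resulting covers. On $T'$ we have $Q_\ell=\prod_j(z+e_{\ell,j})$ with $e_{\ell,j}\in H^0(T',F)$. Let $t'\in T'(k)$ lie over $t$. If $s\in E_t$ is killed by all of the $e_{\ell,j}(t')$, then $q_{\ell,i}(s)=0$ for all $\ell\in I$ and all $i$, so $s=0$. Hence the $e_{\ell,j}(t')$ span $\Hom(E_t,\Lambda_t)$. By Nakayama's lemma, the sections $e_{\ell,j}$ generate $F$ on $T'$.
\end{proof}

\subsection{Ampleness of \texorpdfstring{$a\Lambda-\det E$}{a Lambda - det E}}

\begin{lem}\label{L:constant}
Let $k$ be algebraically closed, and let $S\to\Branch^P(X)$ be a morphism from a proper integral scheme. If $\Lambda$ and $E$ are trivial on $S$, then the branchvarieties $f_t:Y_t\to X$ for $t\in S(k)$ are all isomorphic.
\end{lem}

\begin{proof}
Fix trivializations of $\Lambda$ and $E$, so that $Y\subset\bP^{m-1}\times S$. Since $H^0(S,\cO_S)=k$, the coefficients of $R$ and the matrix entries of $U\otimes\cO_S\to E$ are constant. By Lemma~\ref{L:chow}(2), the subschemes $Y_t\subset\bP^{m-1}$ all have the same closed points. They are reduced, so they are equal. The composition of $f_t$ with the closed immersion $X\subset\bP(U)$ is the restriction to $Y_t$ of the linear projection defined by $U\to E_t=k^m$. So $f_t$ does not depend on $t$ either.
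\end{proof}

\begin{thm}\label{T:ample}
Let $k$ be any field, and let $r$ be as in Notation~\ref{N:bundles}. For every rational number $a>m=P(r)$, the $\bQ$-line bundle $a\Lambda-\det E$ is ample on $\Branch^P(X)$. In particular, the coarse moduli space of $\Branch^P(X)$ is projective.
\end{thm}

\begin{proof}
By Theorem~\ref{T:proper} and Lemma~\ref{L:cover}, there is a finite surjective morphism $T\to\Branch^P(X)$ from a proper scheme, and it is enough to prove ampleness on $T$. This can be tested after extending the ground field, and after replacing $T$ by a finite surjective cover. So we may assume that $k$ is algebraically closed and, by Proposition~\ref{P:generation}, that $\Lambda$ and $F$ are globally generated on $T$. Their global sections define a morphism
\[
\gamma:T\longrightarrow\bP\bigl(H^0(T,\Lambda)\bigr)\times\Gr,
\]
where $\Gr$ is the Grassmannian of rank $m$ quotients of $H^0(T,F)$. The bundles $\Lambda$ and $F$ are the pullbacks of the two universal quotients.

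Let $S$ be an irreducible component, with its reduced structure, of the fiber of $\gamma$ over a closed point. Then $\Lambda$ and $F$ are trivial on $S$, and hence so is $E=\Lambda\otimes F^\vee$. By Lemma~\ref{L:constant}, all closed points of $S$ map to the same point of $\Branch^P(X)$. Since $T\to\Branch^P(X)$ is finite, $S$ is a point. As $\gamma$ is proper, it follows that $\gamma$ is finite.

Finally, $\det F=m\Lambda-\det E$. Therefore
\[
a\Lambda-\det E=(a-m)\Lambda+\det F=\gamma^*\cO(a-m,1),
\]
where $\Gr$ carries its Pl\"ucker polarization. The right side is the pullback of an ample $\bQ$-line bundle under a finite morphism, so it is ample.
\end{proof}

This completes the proofs of Theorems~\ref{T:main} and~\ref{T:intro_ample}.

\subsection{An example and two remarks}

The following example shows what the sections $e_{\ell,j}$ look like, and why a cover is needed.

\begin{ex}
Let $k$ be algebraically closed of characteristic different from $2$, and let $X=\bP^1$. Consider the double covers $w^2=g$, where $g$ is a nonzero binary form of degree $2h$, and take $r\geq h$. They form a family over the weighted projective stack $\bP(2,\dots,2)$, on which the coefficients of $g$ are sections of $\cO(2)$. Here $\Lambda$ is trivial, because $\rho$ vanishes nowhere when $\ell_0$ and $\ell_1$ are coprime. A vector of $E$ has the form $u+vw$ for binary forms $u$ and $v$ of degrees $r$ and $r-h$, so $F$ is a sum of copies of $\cO$ and $\cO(1)$. The bundle $\cO(1)$ has no nonzero sections on the stack. Up to scalars, the sections found in Proposition~\ref{P:generation} are the evaluations
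\[
u+vw\longmapsto u(p)\pm v(p)\sqrt{g(p)}
\]
for fixed points $p\in\bP^1$. They are defined once the square roots have been adjoined.
\end{ex}

\begin{rem}
Suppose that $\cO_X(1)$ is very ample, and let $\lambda_r=\sum_{i=0}^{n+1}\binom{r}{i}b_i$ be the Knudsen--Mumford expansion. By \cite[Thm.~4]{KnM}, the leading coefficient of this expansion is the line bundle in which the Chow form takes values. Applying this to $\cO_X(r)$ gives $\Lambda_r=r^{n+1}b_{n+1}$. So Theorem~\ref{T:ample} says that $cb_{n+1}-\lambda_r$ is ample for every rational $c>r^{n+1}P(r)$. In particular, $-\lambda_r$ is itself ample relative to the Chow morphism. The corresponding statement in \cite[Thm.~3(1)]{HFJR} is for $-ab_n-\lambda_r$ with $a\gg0$.
\end{rem}

\begin{rem}
Equidimensionality is used in \eqref{E:vanishing}, since the Chow form does not see components of dimension less than $n$. Like \cite{HFJR}, this paper does not answer the question of Alexeev and Knutson for branchvarieties with components of different dimensions.
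\end{rem}

\end{document}
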